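\documentclass[a4paper,oneside,12pt]{amsart}
\usepackage{typearea,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Kb}{\overline K}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Orb}{\operatorname{Orb}}

\begin{document}

\title[Integral Torsion Points]{Integral Torsion Points on Abelian Varieties with Complex Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ih's Conjecture, logarithmic equidistribution, complex multiplication, Runge's method}
\subjclass[2020]{Primary: 11G10, secondary: 11G15, 11G50, 11J95}

\begin{abstract}
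Ih conjectured that the torsion points of an abelian variety that are integral with respect to a non-special divisor are not Zariski dense. We prove this over number fields for simple abelian varieties with complex multiplication, in any dimension, if the divisor has enough independent components. The number required depends only on the infinite places of the base field. The main step shows that a Galois orbit of torsion points cannot come exceptionally close to two independent divisors. It rests on a power saving over Liouville's Inequality in codimension two.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$. Let $S$ be a finite set of places of $K$, which we always assume to contain the infinite places and those of bad reduction. So $A$ extends to an abelian scheme over the ring of $S$-integers. A \emph{divisor} will be non-zero, effective, reduced, and defined over $\Kb$; we identify it with its support. A point $x\in A(\Kb)$ is \emph{$S$-integral} with respect to a divisor $D$ if the closures of $x$ and $D$ in the abelian scheme are disjoint.

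Suppose that some component of $D$ is not a translate of an abelian subvariety by a torsion point. Ih's Conjecture, see Section 3 of \cite{BIR}, predicts that the $S$-integral torsion points are not Zariski dense in $A$.

The difficulty lies at the infinite places. Fix an embedding $\Kb\subset\C$. Let $\lambda_D$ be a N\'eron function of $D$ on $A(\C)$ and let $\mu$ be the Haar probability measure. For a torsion point $x$ of order $N$, write $\Orb(x)$ for its Galois orbit over $K$ and $d(x)=\#\Orb(x)$. One would like to know that the mean of $\lambda_D$ over $\Orb(x)$ tends to its integral. If $A$ is simple, one may even hope for
\begin{equation}\label{eq:equi}
\frac1{d(x)}\sum_{y\in\Orb(x)}\lambda_D(y)=\int\lambda_D\,d\mu+O(N^{-\kappa})
\end{equation}
with some $\kappa>0$. But Liouville's Inequality leaves room for a conjugate at distance $e^{-c\,d(x)}$ from $D$, and one such conjugate changes the limit. For general points of small height convergence does fail, as Autissier \cite{Aut} showed.

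Baker, Ih, and Rumely \cite{BIR} proved Ih's Conjecture for elliptic curves, and its analog for the multiplicative group, using linear forms in logarithms. For tori of higher dimension, Lind, Schmidt, and Verbitskiy \cite{LSV} and Dimitrov \cite{Dim} treated means over finite subgroups. Habegger \cite{HabGauss} treated the Galois orbits arising from Gaussian periods of odd length. Dimitrov and Habegger \cite{DH} then proved the toric form of Ih's Conjecture for all essentially atoral hypersurfaces.

For abelian varieties, de Jong, Looper, and Shokrieh \cite{JLoS} proved an analog of the conjecture over global function fields. De Jong, Laga, and Shokrieh \cite{JLaS} study means over all torsion points rather than over Galois orbits. Over number fields we know of no divisor on a simple abelian variety of dimension at least $2$ for which Ih's Conjecture has been established.

We provide such divisors in every dimension. From now on we assume:
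\begin{quote}
$A$ is geometrically simple of dimension $g\ge2$, all its endomorphisms are defined over $K$, and $E=\operatorname{End}(A)\otimes\Q$ is a field of degree $2g$.
\end{quote}
We call two divisors \emph{isogenous} if they have irreducible components $Y$ and $Y'$, respectively, such that $a(Y)=b(Y')$ for some non-zero endomorphisms $a,b$ of $A$. Components are taken over $\Kb$.

\begin{theorem}\label{thm:ih}
Let $s$ be the number of infinite places of $K$. Let $D_0,\ldots,D_s$ be pairwise non-isogenous divisors on $A$, each defined over $K$. For every $S$, only finitely many torsion points in $A(\Kb)$ are $S$-integral with respect to $D_0\cup\cdots\cup D_s$.
\end{theorem}

The number of divisors does not grow with $S$. Nor does it grow under base change: for a divisor defined over $K$, integrality is unaffected by passing to a finite extension and to the places above $S$. The hypothesis is easy to check for translates.

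\begin{corollary}\label{cor:theta}
Let $\Theta=-\Theta$ be a geometrically irreducible divisor defined over $K$, with N\'eron--Tate height $\hat h_\Theta$. Suppose that $\hat h_\Theta$ takes distinct values at $P_0,\ldots,P_s\in A(\Kb)$. For every $S$, only finitely many torsion points are $S$-integral with respect to $\bigcup_i(\Theta+P_i)$.
\end{corollary}

For example, let $A$ be the Jacobian of $Y^2=X^5+1$ over $\Q(e^{2\pi i/5})$, and let $\Theta$ be the curve embedded using its point at infinity. Then Ih's Conjecture holds for $\Theta\cup(\Theta+P)\cup(\Theta+2P)$ whenever $P\in A(\Kb)$ has infinite order.

Behind Theorem \ref{thm:ih} lies the following alternative.

\begin{theorem}\label{thm:two}
Let $D$ and $D'$ be non-isogenous divisors on $A$. There is $\kappa>0$ such that every torsion point $x$ of sufficiently large order $N$ satisfies \eqref{eq:equi} for at least one of $D$ and $D'$. The implied constant is independent of $x$.
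\end{theorem}

Sometimes complex conjugation supplies the second divisor. The torus $A(\C)$ has a non-zero anti-holomorphic endomorphism $\tau$, and $\tau(D)$ is again a divisor; see Section \ref{sec:app}. We call $D$ \emph{real} if it is isogenous to $\tau(D)$. We call a point $x$ of order $N$ \emph{full} if $K(x)=K(A[N])$. A generator of $A[N]$ as an $\operatorname{End}(A)$-module is full, and generators exist for all $N$ prime to the conductor of $\operatorname{End}(A)$.

\begin{theorem}\label{thm:real}
If $D$ is not real, then \eqref{eq:equi} holds for some $\kappa>0$ and all full torsion points of sufficiently large order. If $D$ is defined over $K$ and is not real for any embedding $\Kb\subset\C$, then for every $S$ only finitely many full torsion points are $S$-integral with respect to $D$.
\end{theorem}

This applies to irreducible divisors; we give examples at the end of the paper. We do not prove Ih's Conjecture in full. Our method does not cover an irreducible divisor together with arbitrary torsion points, and it needs complex multiplication.

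Let us outline the proofs. To estimate the mean in \eqref{eq:equi} we use the scheme of \cite{HabGauss}. Habegger's counting theorem \cite{HabDef} shows that very few conjugates lie close to $D$. So it suffices to beat Liouville's Inequality by a power of $N$.

Suppose this fails for $D$ at a conjugate $y$ and for $D'$ at a conjugate $y'$. Then $(y,y')$ is very close to $D\times D'$, which has codimension $2$ in $A^2$. As $K(x)/K$ is abelian, the pair has the same degree as $x$. Passing to a product of points with a common field of definition, and constructing an auxiliary function there, is an idea of Dimitrov \cite{Dim} in the toric setting. On an abelian variety, monomials in the projective coordinates have too large a height for this purpose. We use instead the coordinates of $z,mz,m^2z,\ldots$, an iterated form of the stretched embedding of David and Philippon \cite{DP}.

The argument succeeds unless $ay=by'$ for endomorphisms $a,b$ of small size. In that case we apply it to $a(D)\cap b(D')\subset A$, which also has codimension $2$. So each infinite place spoils at most one of $D_0,\ldots,D_s$. Theorem \ref{thm:ih} then follows by the pigeonhole argument of Runge's method, for which see \cite{Levin}. The use of complex conjugation to raise the codimension, as in Theorem \ref{thm:real}, appears for tori in \cite{HabGauss,DH}.

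\section{Notation}

We write $h$ for the absolute logarithmic Weil height on projective space, and $\mathcal O_K$ for the ring of integers of $K$. The height of a form is that of its coefficient vector. Until Section \ref{sec:app} the embedding $\Kb\subset\C$ is fixed.

Throughout, $G$ is either $A$ or $A^2$, and $k=\dim G$. We embed $G$ in some $\PP^r$ over $K$ by a symmetric very ample line bundle $L$. We fix a flat K\"ahler metric on $G(\C)$; its distance is comparable to the one induced by $\PP^r(\C)$. For a Zariski closed $Y\subset G$ and $z\in G(\C)$ put
\[
\ell_Y(z)=\log\max\{1,\dist(z,Y(\C))^{-1}\}\in[0,\infty],
\qquad \ell_\emptyset(z)=0.
\]

Let $R=\operatorname{End}(A)$. Then $\Hom(G,A)$ is $R$ or $R^2$, and we fix a norm $|\cdot|$ on $\Hom(G,A)\otimes\R$. For a torsion point $z\in G(\Kb)$ we define $\Orb(z)$ and $d(z)$ as before, and we set
\[
\delta(z)=\min\{|\varphi|:\varphi\in\Hom(G,A),\ \varphi\ne0,\ \varphi(z)=0\}.
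\]
This function is constant on Galois orbits. If $a\in R\smallsetminus\{0\}$ kills a point $x\in A(\Kb)$ of order $N$, then $N\le\deg a\ll|a|^{2g}$. Hence
\begin{equation}\label{eq:delta}
\delta(x)\gg N^{1/(2g)}.
\end{equation}
Implied constants may depend on $A$, on $K$, on the choices just made, and on any divisors that have been fixed.

\section{Galois Orbits and Exponential Sums}

We need to know that Galois orbits equidistribute at a polynomial rate. Let $X(G)$ be the lattice of continuous homomorphisms $G(\C)\to\R/\Z$, with a fixed norm $|\cdot|$. We abbreviate $\mathbf e(t)=e^{2\pi it}$.

\begin{lemma}\label{lem:weyl}
There is $\kappa_0>0$ such that all torsion points $z$ of $G$ and all non-zero $\chi\in X(G)$ satisfy
\[
\frac1{d(z)}\Big|\sum_{y\in\Orb(z)}\mathbf e(\chi(y))\Big|\ll\Big(\frac{|\chi|}{\delta(z)}\Big)^{\kappa_0}.
\]
\end{lemma}

\begin{proof}
Put $n=[K:\Q]$. For $\alpha\in K$ let $\psi(\alpha)\in E$ be the determinant of $\alpha$ acting on the $E$-vector space $\operatorname{Lie}A$. The map $\psi$ is multiplicative and is a homogeneous polynomial map over $\Q$ of degree $e=n/2$. For an integer $f\ge1$, let $U$ be the group of units of $\mathcal O_K\otimes\widehat\Z$ that are congruent to $1$ modulo $f$. By the theory of complex multiplication, Theorems 10 and 11 of \cite{ST}, the Galois group of $K$ acts on the torsion of $A$ through a subgroup of $(R\otimes\widehat\Z)^\times$. This subgroup contains $\psi(U)$ with finite index if $f$ is sufficiently divisible. So it suffices to bound the mean of $\mathbf e(\chi(\psi(u)z))$ over $u\in U$.

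The $\Q$-span of $\psi(K)$ is a subfield $E_0$ of $E$. Its commutant on a rational Tate module of $A$ has dimension $2g[E:E_0]$. By Faltings's Theorem \cite{Fal}, the commutant of $\psi(U)$ has dimension $2g$. Therefore $E_0=E$.

Identify $\mathcal O_K$ with $\Z^n$. For $f$ sufficiently divisible we have
\[
\psi(1+fv)=1+\sum_{\nu\ne0}a_\nu v^\nu\quad\text{with}\quad a_\nu\in R.
\]
The $\Q$-span of the $a_\nu$ contains $\psi(\alpha)-1$ for all $\alpha\in K$, including $\alpha=0$. So it equals $E$. Let $q$ be the order of the subgroup of $\Q/\Z$ generated by the values $\chi(a_\nu z)$.

We first bound $q$ from below. Fix a non-zero $\chi_0\in X(A)$. The map $\varphi\mapsto\chi_0\circ\varphi$ embeds $\Hom(G,A)$ in $X(G)$, and the two lattices have equal rank. So there is an integer $c\ge1$ with
\[
cX(G)\subset\chi_0\circ\Hom(G,A),\qquad cX(A)\subset\chi_0\circ R,\qquad cR\subset\sum_\nu\Z a_\nu.
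\]
Write $c\chi=\chi_0\circ\varphi$, where $0<|\varphi|\ll|\chi|$. For all $a\in R$ we have $\chi_0(aq\varphi(z))=qc\chi(az)=0$. Thus every character of $A(\C)$ kills $cq\varphi(z)$. So this point is zero, and $\delta(z)\ll q|\chi|$.

It remains to bound the mean by a negative power of $q$. Up to a factor of modulus $1$, the mean is a product over the primes $p\mid q$. The factor at $p$ is the mean of $\mathbf e(Q_p(v))$ over
\[
V_p=\{v\in\Z_p^n:1+fv\text{ is a unit of }\mathcal O_K\otimes\Z_p\}.
\]
Here $Q_p$ is a rational polynomial of degree at most $e$, and the least common denominator of its non-constant coefficients is the $p$-part $q_p$ of $q$. For any such polynomial the mean over all of $\Z_p^n$ is $\ll q_p^{-1/(2e)}$, by the estimate for complete exponential sums in Theorem 2.6 of \cite{ACK}.

The set $V_p$ is a non-empty union of cosets of $p\Z_p^n$, and its complement has measure at most $n/p$. If $q_p<p^{2e}$, then the mean over $V_p$ is
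\[
\ll q_p^{-1/(2e)}+p^{-1}\ll q_p^{-1/(2e)}.
\]
Suppose $q_p\ge p^{2e}$. For $v_0\in\Z^n$, the non-constant coefficients of $Q_p(v_0+pv)$ have least common denominator at least $q_p/p^e\ge q_p^{1/2}$. So the mean over each coset is $\ll q_p^{-1/(4e)}$. Multiplying over all $p\mid q$ gives $O(q^{-1/(5e)})$.
\end{proof}

\begin{lemma}\label{lem:lelong}
There is $c>0$ with the following property. For every $n\ge1$ and every non-zero holomorphic section of $L^{\otimes n}$, some point of $G(\C)$ has distance at least $cn^{-1/2}$ from the zero set.
\end{lemma}

\begin{proof}
Suppose that every point is within a small distance $\eta$ of the zero set $V$. Then there are $\gg\eta^{-2k}$ disjoint balls of radius $\eta$ with centers on $V$. By Lelong's inequality, the part of $V$ in each ball has $(2k-2)$-dimensional volume $\gg\eta^{2k-2}$. By Wirtinger's formula the volume of $V$ is $\ll n$. So $\eta^{-2}\ll n$.
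\end{proof}

\begin{lemma}\label{lem:equi}
There is $\kappa_1>0$ such that the following hold for all torsion points $z$ of $G$ with $\delta(z)$ sufficiently large.
\begin{enumerate}
\item[(i)] If $f:G(\C)\to\R$ has Lipschitz constant $B$, then its mean over $\Orb(z)$ differs from its integral by at most $B\delta(z)^{-\kappa_1}$.
\item[(ii)] We have $d(z)\ge\delta(z)^{\kappa_1}$.
\item[(iii)] If $1\le n\le\delta(z)^{\kappa_1}$, then no non-zero section of $L^{\otimes n}$ vanishes on all of $\Orb(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After subtracting a constant we have $|f|\ll B$. Convolution with a Fej\'er kernel of order $Q$ changes $f$ by $O(BQ^{-1/2})$. The result involves $O(Q^{2k})$ characters, each of norm $O(Q)$. By Lemma \ref{lem:weyl} the error in (i) is
\[
\ll B\big(Q^{-1/2}+Q^{2k}(Q/\delta(z))^{\kappa_0}\big).
\]
Part (i) follows on taking for $Q$ a small power of $\delta(z)$.

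Apply (i) to $\max\{0,\eta-\dist(\cdot,p)\}$, whose integral is $\gg\eta^{2k+1}$. We see that $\Orb(z)$ meets every ball of radius $\eta$, where $\eta$ is a fixed negative power of $\delta(z)$. After decreasing $\kappa_1$ this gives (ii), and by Lemma \ref{lem:lelong} it gives (iii).
\end{proof}

\section{Estimates from Elimination Theory}

We must allow subvarieties that vary with the torsion point. Any polynomial dependence on them will be good enough.

Let $H\ge2$. A closed subset of $\PP^r$ has \emph{size at most $H$} if it is the zero set of forms over $\mathcal O_K$ of degree at most $H$, all conjugates of whose coefficients have modulus at most $e^H$. Such a set is defined over $K$. An intersection of two sets of size at most $H$ again has size at most $H$.

\begin{lemma}\label{lem:size}
There is $c_0\ge1$ such that the following hold for all $H\ge2$ and all closed $Y,Y'\subset G$ defined over $K$.
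\begin{enumerate}
\item[(i)] Suppose $Y$ has size at most $H$. Then the degrees of its components sum to at most $H^{c_0}$, and its points of height at most $H^{c_0}$ are Zariski dense in $Y$.
\item[(ii)] Suppose the degrees of the components of $Y$ sum to at most $H$, and its points of height at most $H$ are Zariski dense in $Y$. Then $Y$ has size at most $H^{c_0}$.
\item[(iii)] Suppose $Y$ and $Y'$ have size at most $H$. Then all $z\in G(\C)$ satisfy
\[
\min\{\ell_Y(z),\ell_{Y'}(z)\}\le H^{c_0}(1+\ell_{Y\cap Y'}(z)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the geometric and arithmetic B\'ezout Theorems bound the sums of the degrees and of the heights of the components by $H^{O(1)}$; see Corollary 2.11 of \cite{KPS}. By Zhang's inequality, Theorem 5.2 of \cite{ZhPos}, the essential minimum of each component is then at most $H^{O(1)}$.

In (ii), $Y$ is cut out by the forms of degree $\lceil H\rceil$ that vanish on it. These forms make up a vector space defined over $K$. It is determined by $H^{O(1)}$ linear conditions, each expressing vanishing at a point of height at most $H$. The height of a subspace is at most the sum of the Arakelov heights of independent linear forms defining it; see Section 2.8 of \cite{BG}. So our space has height $H^{O(1)}$. By the Bombieri--Vaaler form of Siegel's Lemma, Theorem 2.9.4 of \cite{BG}, it has a basis over $K$ of height $H^{O(1)}$. We scale each basis vector so that one coefficient is $1$ and then clear denominators.

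For (iii) we use the following consequence of Brownawell's inequality \cite{Bro}. Take integer polynomials in a fixed number of variables, with degrees at most $H$ and coefficients at most $e^H$ in modulus. Let $\omega$ lie in a fixed bounded set, and suppose they have no common zero within distance $\rho\le1$ of $\omega$. Then one of them has modulus at least $\exp(-H^{O(1)}(1+\log\rho^{-1}))$ at $\omega$. The same holds over $\mathcal O_K$: replace an integral generator of $K$ by a new variable and adjoin its minimal polynomial.

Choose a standard affine chart in which the coordinates of $z$ have modulus at most $1$. At $z$, the equations of $Y$ and of $Y'$ have modulus at most
\[
\exp\big(H^{O(1)}-\min\{\ell_Y(z),\ell_{Y'}(z)\}\big).
\]
We conclude by taking for $\rho$ a small constant times $\exp(-\ell_{Y\cap Y'}(z))$.
\end{proof}

\section{Torsion Points Close to a Subvariety of Codimension Two}

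The next proposition does not use complex multiplication.

\begin{proposition}\label{prop:aux}
There is $c\ge2$ with the following property. Let $T\ge c$ be an integer. Let $Z\subset G$ have size at most $T$ and codimension at least $2$. Let $z$ be a torsion point of $G$ such that no non-zero section of $L^{\otimes n}$ with $1\le n\le T^c$ vanishes on all of $\Orb(z)$. Then
\[
\ell_Z(z)\le c\Big(\frac{d(z)}T+\log T\Big).
\]
\end{proposition}

\begin{proof}
We may assume $Z\ne\emptyset$. Fix an integer $J$ with
\begin{equation}\label{eq:J}
2J>3k+3+2c_0,
\end{equation}
and fix a finite linear projection $\pi:G\to\PP^k$ defined over $K$. Every point of $G(\C)$ lies within $O(1/m)$ of any given coset of $G[m]$. By Lemma \ref{lem:lelong}, we can therefore take for $m$ a fixed integer multiple of $T$ such that no non-zero section of $L^{\otimes T^2}$ vanishes on a coset of $G[m]$. Define
\[
\Phi:G\to(\PP^k)^J,\qquad \Phi(y)=\big(\pi(y),\pi(my),\ldots,\pi(m^{J-1}y)\big).
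\]
Let $V$ be the space of forms on $(\PP^k)^J$ of degree $T^2$ in each group of variables. Its dimension is
\[
M=\binom{T^2+k}{k}^J\gg T^{2kJ}.
\]
For $F\in V$, the pull-back $\Phi^*F$ is a section of $L^{\otimes n}$, where
\[
n=T^2(1+m^2+\cdots+m^{2J-2})\ll T^{2J}.
\]

\emph{The pull-back is injective.} Suppose $\Phi^*F=0$. Translation by $G[m]$ changes only the first component of $\Phi$. So for fixed $y$, the form
\[
F\big(\,\cdot\,,\pi(my),\ldots,\pi(m^{J-1}y)\big)
\]
vanishes on $\pi(y+G[m])$. By the choice of $m$ it vanishes on $\pi(G)=\PP^k$, and so it is zero. Since $[m]$ is surjective, each coefficient of $F$ with respect to the first group of variables is killed by the analogous pull-back with $J-1$ factors. By induction $F=0$.

\emph{The number of conditions.} Let $W\subset V$ consist of those $F$ for which $\Phi^*F$ vanishes to order at least $T^3$ at every point of $Z$. This subspace is defined over $K$. Fix a $K$-basis $\partial_1,\ldots,\partial_k$ of the invariant derivations on $G$.

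Suppose a section of $L^{\otimes n}$ vanishes to order at least $t$ on $Z$. Then its derivatives of order $t$, computed in local trivializations, give well-defined sections of $L^{\otimes n}$ on each reduced component $Z'$ of $Z$. They all vanish precisely if the order is at least $t+1$. The degree of a non-degenerate projective variety exceeds its codimension, so
\[
\dim H^0(Z',L^{\otimes n})\le n^{k-2}\deg Z'+k.
\]
There are at most $T^{3k}$ derivatives of order less than $T^3$. By Lemma \ref{lem:size}(i), the codimension $w$ of $W$ in $V$ satisfies
\begin{equation}\label{eq:w}
w\ll T^{3k+c_0+2J(k-2)}.
\end{equation}

\emph{The height of the conditions.} By Lemma \ref{lem:size}(i) it is enough to impose the vanishing at the points $p\in Z(\Kb)$ with $h(p)\le T^{c_0}$. Given such a point, dehomogenize the $j$-th component of $\Phi$ by a coordinate of $\PP^r$ that is non-zero at $m^{j-1}p$. On each standard affine chart of $G$, every $\partial_i$ sends the affine coordinates to fixed polynomials over $K$ in these coordinates. Apply a derivative of order less than $T^3$ to the dehomogenized monomials of $V$. We obtain polynomials of degree $O(T^3)$ in the affine coordinates of $y,my,\ldots,m^{J-1}y$, whose coefficients together have height $O(T^3\log T)$.

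By comparison with the N\'eron--Tate height, $h(m^jp)\ll m^{2j}(h(p)+1)$. So $W$ is cut out over $\Kb$ by linear forms of height $O(T^{3+2J+c_0})$. Choose $w$ independent ones among them. As in the proof of Lemma \ref{lem:size}(ii), and by \eqref{eq:w}, the height of $W$ is
\[
\ll T^{2J(k-1)+3k+3+2c_0}.
\]
By \eqref{eq:J} this is $O(M)$, and $\dim W\ge M/2$ for $T$ large. The Bombieri--Vaaler Theorem now gives a non-zero $F\in W$ with coefficients in $K$ and $h(F)\ll\log T$.

\emph{The lower bound.} We choose $c$ so large that $n\le T^c$. The section $\Phi^*F$ is non-zero and defined over $K$. It does not vanish at $z$, for otherwise it would vanish on $\Orb(z)$. Let $\xi_j$ be a coordinate vector of $\pi(m^{j-1}z)$ and put
\[
\Lambda=\frac{|F(\xi_1,\ldots,\xi_J)|}{|F|\,|\xi_1|^{T^2}\cdots|\xi_J|^{T^2}}>0,
\]
using maximum norms. At each other place of $K(z)$ the analogous quotient is at most $M$, and at the finite places it is at most $1$. The points $m^{j-1}z$ are torsion, so $h(\xi_j)\ll1$. The product formula yields
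\begin{equation}\label{eq:lower}
-\log\Lambda\ll d(z)\big(h(F)+\log M+T^2\big)\ll d(z)T^2.
\end{equation}

\emph{The upper bound.} There is a constant $\rho>0$ such that on every ball of radius $\rho$ in $G(\C)$, the map $\pi$ has a holomorphic lift to $\C^{k+1}$ with norm between $1$ and $2$. Let $p\in Z(\C)$ be closest to $z$ and put $\eta=\rho m^{-J}$. If $\dist(z,p)\ge\eta$, then $\ell_Z(z)\ll\log T$ and we are done.

Otherwise, lift all components of $\Phi$ in this way on the ball of radius $\eta$ about $p$. Substituting the lifts into $F/|F|$ gives a holomorphic function bounded by $2^{JT^2}M$. It vanishes to order at least $T^3$ at $p$. The Schwarz Lemma gives
\[
\Lambda\le2^{JT^2}M\big(\dist(z,p)/\eta\big)^{T^3}.
\]
Together with \eqref{eq:lower} this shows $\log(\eta/\dist(z,p))\ll d(z)/T$, as required.
\end{proof}

\begin{corollary}\label{cor:codim}
There is $\gamma\in(0,\kappa_1]$ with the following property. Let $z$ be a torsion point of $G$ with $\delta(z)$ sufficiently large. If $Z\subset G$ has codimension at least $2$ and size at most $\delta(z)^\gamma$, then
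\[
\ell_Z(z)\ll d(z)\delta(z)^{-\gamma},
\]
uniformly in $Z$ and $z$.
\end{corollary}

\begin{proof}
Take $\gamma=\kappa_1/(2c)$, with $c$ from Proposition \ref{prop:aux}, and $T=\lceil\delta(z)^\gamma\rceil$. By Lemma \ref{lem:equi}(iii) the proposition applies. By Lemma \ref{lem:equi}(ii) we have $d(z)\ge T^2$, so the term $\log T$ can be absorbed.
\end{proof}

\section{Counting Conjugates Close to a Divisor}

We now reduce \eqref{eq:equi} to a bound for the closest conjugate. For a divisor $D$ and a torsion point $x$ of $A$, set
\[
\ell_D^*(x)=\max_{y\in\Orb(x)}\ell_D(y).
\]
By \eqref{eq:delta} and Lemma \ref{lem:equi}(iii), applied to a section vanishing on all conjugates of $D$, this is finite once the order of $x$ is large.

\begin{lemma}\label{lem:count}
Let $D$ be a divisor on $A$ and let $\epsilon>0$. There is $B>0$ such that for all $N\ge2$ the number of $y\in A[N]$ with $\ell_D(y)>B\log N$ is $O_\epsilon(N^\epsilon)$.
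\end{lemma}

\begin{proof}
Identify $A(\C)$ with $\R^{2g}/\Z^{2g}$ and let $\mathcal Z$ be the preimage of $D(\C)$ in $[-1,2]^{2g}$. This set is compact and definable in the o-minimal structure $\R_{\mathrm{an}}$. Since $A$ is simple, $D$ contains no translate of a non-zero abelian subvariety. By Theorem 2.1 of \cite{PZ}, the set $\mathcal Z$ therefore contains no connected semi-algebraic set of positive dimension.

For such a set, Theorem 2 of \cite{HabDef} provides $B'>0$ such that only $O_\epsilon(N^\epsilon)$ rational points of multiplicative height at most $N$ lie within $N^{-B'}$ of $\mathcal Z$. The points of $A[N]$ are represented by rational points of $[0,1)^{2g}$ of height at most $N$.
\end{proof}

\begin{proposition}\label{prop:mean}
Let $D$ be a divisor on $A$ and let $C,\theta>0$. There is $\kappa>0$ such that \eqref{eq:equi} holds for all torsion points $x$ of sufficiently large order $N$ with $\ell_D^*(x)\le Cd(x)N^{-\theta}$.
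\end{proposition}

\begin{proof}
Write $\lambda_D=-\log u$, where $u$ is the norm of the canonical section of $\mathcal O(D)$ for a smooth metric. We may assume $u\le1$. The function $u$ is Lipschitz, and $u^{-\beta}$ is integrable for some $\beta\in(0,1)$. By \L ojasiewicz's Inequality, $\lambda_D\ll1+\ell_D$.

Put $t=N^{-\kappa_1/(4g)}$, so that $\delta(x)^{-\kappa_1}\ll t^2$ by \eqref{eq:delta}. The truncation $\lambda^t=-\log\max\{u,t\}$ has Lipschitz constant $O(1/t)$. By Lemma \ref{lem:equi}(i), its mean over $\Orb(x)$ is $\int\lambda^t\,d\mu+O(t)$. Moreover,
\[
0\le\int(\lambda_D-\lambda^t)\,d\mu\le\beta^{-1}t^\beta\int u^{-\beta}\,d\mu\ll t^\beta.
\]

It remains to bound the contribution of the conjugates $y$ with $u(y)<t$. Applying Lemma \ref{lem:equi}(i) to $\max\{0,2-u/t\}$ shows that there are $O(t^\beta d(x))$ of them. Take $B$ from Lemma \ref{lem:count} with $\epsilon=\theta/2$. Those with $\ell_D(y)\le B\log N$ contribute $O(t^\beta\log N)$ to the mean. The others contribute
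\[
\ll N^{\theta/2}\ell_D^*(x)/d(x)\ll N^{-\theta/2}.\qedhere
\]
\end{proof}

\section{Main Technical Result}

\begin{theorem}\label{thm:main}
Let $D$ and $D'$ be non-isogenous divisors on $A$. There is $\kappa>0$ such that, for $N$ sufficiently large, all torsion points $y,y'\in A(\Kb)$ of order at least $N$ satisfy
\[
\min\{\ell_D(y),\ell_{D'}(y')\}\ll[K(y,y'):K]\,N^{-\kappa}.
\]
\end{theorem}

\begin{proof}
After a fixed finite extension of $K$ we may assume that $D$ and $D'$ are defined over $K$. Put $d=[K(y,y'):K]$. Let $\theta\in(0,1/(4g))$ be a constant to be chosen below, and let $N$ be large in terms of $\theta$.

Suppose first that $\delta(y,y')\ge N^\theta$. The fixed subvariety $D\times D'$ of $A^2$ has codimension $2$. Corollary \ref{cor:codim} and Lemma \ref{lem:equi}(ii) give
\[
\min\{\ell_D(y),\ell_{D'}(y')\}\le\ell_{D\times D'}(y,y')+O(1)\ll dN^{-\theta\gamma}.
\]

Now suppose that $\delta(y,y')<N^\theta$. Then $ay=by'$ for some $a,b\in R$, not both zero, with $|a|,|b|\ll N^\theta$. A non-zero endomorphism of this norm has degree $O(N^{2g\theta})$, which is at most $N^{1/2}$. So it kills neither $y$ nor $y'$. It follows that $a$ and $b$ are both non-zero and that $z=ay=by'$ has order at least $N^{1/2}$. By \eqref{eq:delta},
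\[
\delta(z)\gg N^{1/(4g)}.
\]

The degree of $a(D)$ is at most $(a^*L)^{g-1}\cdot D\ll|a|^{2g-2}$. Expanding $a$ in a $\Z$-basis of $R$ and using the N\'eron--Tate height, we find $h(ap)\ll|a|^2(h(p)+1)$ for all $p\in A(\Kb)$. By Lemma \ref{lem:size}(i), the divisor $D$ has a dense set of points of bounded height. So Lemma \ref{lem:size}(ii) shows that $a(D)$ has size at most $H=N^{c_1\theta}$, where $c_1$ is independent of $\theta$. The same holds for $b(D')$, and hence for
\[
Z=a(D)\cap b(D').
\]

As $D$ and $D'$ are not isogenous, $Z$ has codimension at least $2$. If $\theta$ is small enough, then $H\le\delta(z)^\gamma$. Since $d(z)\le d$, Corollary \ref{cor:codim} and Lemma \ref{lem:equi}(ii) yield
\[
1+\ell_Z(z)\ll dN^{-\gamma/(4g)}.
\]
The maps $a$ and $b$ have Lipschitz constant $O(N^\theta)$. Using Lemma \ref{lem:size}(iii) we conclude that
\begin{align*}
\min\{\ell_D(y),\ell_{D'}(y')\}
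&\le\min\{\ell_{a(D)}(z),\ell_{b(D')}(z)\}+O(\log N)\\
&\ll dN^{c_0c_1\theta-\gamma/(4g)}.
\end{align*}
The theorem follows on choosing $\theta$ with $c_0c_1\theta\le\gamma/(8g)$.
\end{proof}

\section{Applications to Integral Points}\label{sec:app}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The extension $K(x)/K$ is abelian, so $K(y,y')=K(x)$ for all $y,y'\in\Orb(x)$. Take $y$ closest to $D$ and $y'$ closest to $D'$. Theorem \ref{thm:main} gives
\[
\min\{\ell_D^*(x),\ell_{D'}^*(x)\}\ll d(x)N^{-\kappa},
\]
and we apply Proposition \ref{prop:mean}.
\end{proof}

The passage from equidistribution to integrality is known; compare \cite{BIR} and Section 1.4 of \cite{JLoS}. We include the argument. For each infinite place of $K$, fix an embedding $\Kb\subset\C$ that induces it.

\begin{lemma}\label{lem:integral}
Let $D$ be a divisor defined over $K$. Let $x_1,x_2,\ldots$ be distinct torsion points that satisfy \eqref{eq:equi} at every infinite place of $K$. Then $x_j$ is $S$-integral with respect to $D$ for only finitely many $j$.
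\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence, all $x_j$ are $S$-integral. Equip $L$ and $\mathcal O(D)$ with canonical adelic metrics \cite{ZhSmall}. For a place $v$ of $K$, put $n_v=[K_v:\Q_v]$. On the analytic space of $A$ at $v$, let $\lambda_v$ be minus the logarithm of the norm of the canonical section of $\mathcal O(D)$, and let $\mu_v$ be the canonical probability measure of $L$. At an infinite place these are a N\'eron function and the Haar measure. Write $m_v(x)$ for the mean of $\lambda_v$ over the conjugates of $x$, and put $I_v=\int\lambda_v\,d\mu_v$.

We may enlarge $S$ so that outside $S$ the metrics come from the abelian scheme and the closure of $D$. Then $I_v=0$ and $m_v(x_j)=0$ for $v\notin S$. Torsion points have canonical height zero, so
\begin{equation}\label{eq:zero}
\sum_{v\in S}n_vm_v(x_j)=0.
\end{equation}

The arithmetic intersection number of $g$ copies of $L$ with $\mathcal O(D)$ vanishes. To see this, split $\mathcal O(2D)$ into its symmetric and antisymmetric parts and pull back by $[2]$. The induction formula for heights \cite{CLT} therefore gives
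\begin{equation}\label{eq:neg}
\sum_{v\in S}n_vI_v=-\frac{h_L(D)}{\deg_LA}<0,
\end{equation}
where $h_L(D)$ is the canonical height of the cycle $D$ over $K$. This height is positive by the Bogomolov Conjecture, proved by Zhang \cite{ZhBog}, together with his inequality of successive minima \cite{ZhSmall}. Indeed, no component of $D$ is a translate of an abelian subvariety.

At an infinite place, $m_v(x_j)\to I_v$ by hypothesis. Let $v\in S$ be finite. By Scanlon's theorem \cite{Sca} on the Tate--Voloch Conjecture, $\lambda_v$ is bounded above by a constant $C$ on the torsion points outside $D$. By Lemma \ref{lem:equi}(iii), every proper subvariety of $A$ contains only finitely many $x_j$. So by Yuan's Equidistribution Theorem \cite{Yuan}, the Galois orbits converge weakly to $\mu_v$. As $\min\{\lambda_v,C\}$ is continuous, we get
\[
\lim_{j\to\infty}m_v(x_j)=\int\min\{\lambda_v,C\}\,d\mu_v\le I_v.
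\]
Now \eqref{eq:zero} contradicts \eqref{eq:neg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ih}]
Apply Theorem \ref{thm:two} to each pair of the $D_i$ at each infinite place, with a common exponent and a common implied constant. Let $x$ be a torsion point of large order. At each of the $s$ infinite places, \eqref{eq:equi} fails for at most one of $D_0,\ldots,D_s$. So some $D_i$ satisfies \eqref{eq:equi} at all infinite places. If there were infinitely many $S$-integral torsion points, then infinitely many of them would share the same $i$. This contradicts Lemma \ref{lem:integral}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:theta}]
Let $D_i$ be the union of the conjugates of $\Theta+P_i$ over $K$. Integrality with respect to $D_i$ is the same as integrality with respect to $\Theta+P_i$, and conjugate points have equal height. So by Theorem \ref{thm:ih} it suffices to show that
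\[
a(\Theta+P)=b(\Theta+Q),\qquad a,b\in R\smallsetminus\{0\},
\]
implies $\hat h_\Theta(P)=\hat h_\Theta(Q)$.

Since $A$ is simple, $\Theta$ is ample and its stabilizer is finite, say of order $t$. Replace $a,b$ by $ta,tb$. Then both maps have degree $t$ from the respective translate onto its image. Hence $a_*(\Theta+P)=b_*(\Theta+Q)$ as cycles. Translation by a torsion point acts trivially on $\operatorname{Pic}(A_{\Kb})\otimes\Q$. So pulling back by $ab$ gives, in this group,
\[
(\deg a)\,b^*(\Theta+P)=(\deg b)\,a^*(\Theta+Q).
\]
Taking $g$-fold self-intersections we get $(\deg a)^{g-1}=(\deg b)^{g-1}$. So the degrees cancel. Comparing the canonical heights attached to the two sides yields
\[
\hat h_\Theta(by-P)-\hat h_\Theta(P)=\hat h_\Theta(ay-Q)-\hat h_\Theta(Q)
\]
for all $y\in A(\Kb)$. The minima of the two sides are $-\hat h_\Theta(P)$ and $-\hat h_\Theta(Q)$.
\end{proof}

We turn to complex conjugation. Write $A(\C)=(E\otimes\R)/\mathfrak a$, where $\mathfrak a$ is a lattice in $E$ and the CM type identifies $E\otimes\R$ with $\C^g$. The complex conjugation of $E$ is anti-linear on $\C^g$, and a positive integer multiple of it preserves $\mathfrak a$. This defines a non-zero anti-holomorphic endomorphism $\tau$. Any other such endomorphism $\tau'$ satisfies $a\tau'=b\tau$ for some non-zero $a,b\in R$. So the notion of a real divisor does not depend on $\tau$.

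The map $\tau$ is complex conjugation from $A(\C)$ to the conjugate abelian variety, followed by an isogeny. This isogeny is defined over $\Kb$, so $\tau$ takes divisors to divisors.

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $x$ be full of order $N$, and let $y\in\Orb(x)$ be closest to $D$. The point $y'=\tau(y)$ lies in $A[N]$, so $K(y,y')=K(x)$. It has order $\gg N$ because $\tau$ has finite kernel. As $\tau$ is Lipschitz, $\ell_{\tau(D)}(y')\ge\ell_D(y)-O(1)$. Theorem \ref{thm:main}, applied to $D$ and $\tau(D)$, together with Lemma \ref{lem:equi}(ii) gives $\ell_D^*(x)\ll d(x)N^{-\kappa}$ for some $\kappa>0$. The first claim follows from Proposition \ref{prop:mean}, and the second from Lemma \ref{lem:integral}.
\end{proof}

Finally, we exhibit irreducible divisors that are not real for any embedding. Let $\Theta$ be as in Corollary \ref{cor:theta}, and suppose $a(\Theta+P)=b\tau(\Theta+P)$ with $a,b\ne0$. Both $a(\Theta)$ and $b\tau(\Theta)$ are stable under $[-1]$. So $2(aP-b\tau(P))$ stabilizes $a(\Theta)$ and is torsion. Thus $\Theta+P$ is not real if $P$ and $\tau(P)$ are independent over $R$.

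Enlarge $K$ so that it is Galois over $\Q$, so that the maps $\tau$ attached to its embeddings all preserve $A(K)$, and so that $V=A(K)\otimes\Q$ has dimension at least $2$ over $E$. Each $\tau$ is a bijection of $V$ that is semi-linear for the complex conjugation of $E$. Such a map cannot preserve every $E$-line. So the condition $P\wedge\tau(P)=0$ defines a proper algebraic subset of the $\Q$-vector space $V$. For every $P\in A(K)$ outside these finitely many subsets, both parts of Theorem \ref{thm:real} apply to $\Theta+P$.

\end{document}
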